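\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[lemmas]{Remark}

\def\Der{\operatorname{Der}}
\def\Rep{\operatorname{Rep}}
\def\Gl{\operatorname{Gl}}
\def\tr{\operatorname{tr}}
\def\quot{/\!\!/}
\def\Oscr{\mathcal{O}}
\def\Sscr{\mathcal{S}}
\def\Qb{\bar{Q}}
\def\Dp{D^{\mathrm{pol}}}
\def\ldb{\mathopen{\{\!\!\{}}
\def\rdb{\mathclose{\}\!\!\}}}

\title{Double quasi-Poisson brackets on quivers without fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Van den Bergh's theorem that the localized path
algebra of a double quiver is quasi-Hamiltonian. The moment map identity
is a telescoping sum. The quasi-Poisson identity follows from it, because
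a derivation with polynomial poly-vector values is determined by its value
on the moment map. As an application we recover the Poisson structure on
the moduli spaces of representations of deformed multiplicative
preprojective algebras.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The ground field $k$ has characteristic zero. We begin with the geometric
problem behind this paper. Consider a finite quiver $Q$ with vertex set
$I$, possibly with loops and multiple arrows, and denote the tail and head
of an arrow $a$ by $t(a)$ and $h(a)$. In the double $\Qb$ every $a\in Q$
is accompanied by a reversed arrow $a^*$. For $a\in Q$ we set $a^{**}=a$,
$\epsilon(a)=1$ and $\epsilon(a^*)=-1$. Paths are read from left to right,
$e_i$ is the trivial path at $i$, and $B=\bigoplus_i ke_i$.

Let $A$ be the localization of $k\Qb$ at the elements $1+aa^*$, $a\in\Qb$.
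Choose any total order on the arrows of $\Qb$ and form the ordered product
\begin{equation}\label{eq:Phi}
\Phi=\prod_{a\in\Qb}(1+aa^*)^{\epsilon(a)}.
\end{equation}
For a unit $q\in B$, the quotient $A/(\Phi-q)$ is the deformed
multiplicative preprojective algebra of Crawley-Boevey and Shaw
\cite{CBS}. Its representations with dimension vector $\alpha$ form an
affine scheme $\Sscr_{\alpha,q}$ with an action of
$\Gl_\alpha=\prod_i\Gl_{\alpha_i}$. Van den Bergh proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{VdB}}]\label{thm:moduli}
The quotient $\Sscr_{\alpha,q}\quot\Gl_\alpha$ carries a natural Poisson
structure.
\end{theorem}

He deduced this from a statement about $A$ itself, for which we need some
notation. Tensors are written $z=z'\otimes z''$, with the sum suppressed.
Let $\Der_B(A,A\otimes A)$ be the space of derivations, for the outer
bimodule structure, which vanish on $B$. It is an $A$-bimodule by
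$(u\delta v)(x)=\delta(x)'v\otimes u\delta(x)''$. Its tensor algebra
$D=\bigoplus_mD_m$ over $A$ is the algebra of \emph{poly-vector fields}.
This algebra has a Schouten bracket $\{-,-\}$, which we describe in
\S\ref{ss:schouten}. For $a\in\Qb$ let $\partial_a\in D_1$ send $a$ to
$e_{t(a)}\otimes e_{h(a)}$ and all other arrows to zero. The \emph{gauge
elements} $E_i\in D_1$ are given by
$E_i(x)=xe_i\otimes e_i-e_i\otimes e_ix$, and $E=\sum_iE_i$.

Our purpose is to give a simple proof of the main result of \cite{VdB}.

\begin{theorem}[{\cite[Theorem 6.7.1]{VdB}}]\label{thm:main}
Put $F_a=\partial_{a^*}a^*-a\partial_a$ and
\begin{equation}\label{eq:P}
P=\frac12\sum_{a\in\Qb}\epsilon(a)(1+a^*a)\partial_a\partial_{a^*}
-\frac12\sum_{a<b\in\Qb}F_aF_b .
\end{equation}
Then $(P,\Phi)$ is a quasi-Hamiltonian structure on $A$. That is,
\begin{align}
\{P,\Phi\}&=-\tfrac12(E\Phi+\Phi E),\label{eq:moment}\\
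\{P,P\}&=\tfrac16E^3\qquad\text{modulo graded commutators.}\label{eq:qP}
\end{align}
\end{theorem}

The elements $E$ and $\Phi$ commute with $B$, and $E_i=e_iE$. So
$E^3=\sum_iE_i^3$, and \eqref{eq:moment} is equivalent to the
corresponding identities for $E_i$ and $\Phi_i=e_i\Phi$ at all vertices.

The point of our proof is that \emph{\eqref{eq:qP} is a consequence of
\eqref{eq:moment}}. Write $d=\{P,-\}$. There are three steps.
\begin{enumerate}
\item The Leibniz expansion of $d\Phi$ telescopes. This gives
\eqref{eq:moment}.
\item Applying $d$ to \eqref{eq:moment} shows that the derivations $d^2$
and $\frac14[-,E^2]$ agree on~$\Phi$.
\item A leading word argument shows that they must then agree on all of
$A$. Euler's formula turns this into \eqref{eq:qP}.
\end{enumerate}

\subsection*{Relation with proofs by fusion}
The proof in \cite{VdB} expands $\{P,P\}$ and $\{P,\Phi\}$ when $Q$ is a
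single arrow between two vertices (\S6.5 there). It then glues copies of
this quiver by a non-commutative version of the fusion of \cite{AKM,AMM}.
The gluing requires Morita invariance of the Schouten bracket and two
fusion theorems (\S\S3.4 and 5.3 there). Fairon \cite{F1} extends fusion
to arbitrary double quasi-Poisson brackets and obtains a second
construction of the same structure. Fusion also underlies the
corresponding $2$-forms in \cite{VdB2,Y}. Bozec, Calaque and Scherotzke
\cite{BCS} recover the structure by composing Calabi--Yau cospans and
applying the duality of \cite{VdB2}.

Our proof treats all quivers at once. It involves no fusion or Morita
theory, and it does not use the Jacobi identity for the Schouten bracket.
The formula \eqref{eq:P} is never substituted into $\{P,P\}$, not even for
one arrow. It enters only in step (1), which is a condensed form of the
moment map computations in \cite[Theorems 5.3.2 and 6.5.1]{VdB}.

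\subsection*{Relation with uniqueness results for moment maps}
The idea that a bracket on a free algebra can be determined by a single
element is not new. Massuyeau and Turaev \cite{MT} use it for
non-degenerate Fox pairings. Naef \cite[Theorem 2.31]{N} proves that a
non-degenerate formal Poisson bivector is determined within its gauge
class by its moment map. Lemma \ref{lem:rigid} below is of the same kind,
and its combinatorial core is the familiar injectivity in the standard
bimodule resolution of a path algebra. What we add is to apply such a
uniqueness statement to the defect of the quasi-Poisson identity. The
calculus of cyclic words in \S\ref{ss:cyclic} and \S\ref{ss:schouten} is a
graded form of the necklace calculus of \cite{BL,G,K}. We prove the
identities that we need.

\subsection*{A note on the organization}
Section \ref{sec:poly} sets up the formalism and Section \ref{sec:proof}
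proves Theorem \ref{thm:main}. Section \ref{sec:rep} deduces Theorem
\ref{thm:moduli}. The appendix, which is not used elsewhere, translates
Theorem \ref{thm:main} into the language of double brackets. The proofs
take only definitions from \cite{VdB}.

\section{Poly-vector fields on quivers}\label{sec:poly}
\subsection{Generalities}
From now on $a,b,c$ range over $\Qb$, and $[-,-]$ is the graded
commutator. A $B$-derivation from $A$ to an $A$-bimodule $M$ is specified
by an arbitrary choice of values in $e_{t(a)}Me_{h(a)}$ on the arrows $a$.
Therefore $D_1$ is the direct sum of the bimodules
$A\partial_aA\cong Ae_{h(a)}\otimes e_{t(a)}A$, and every $\delta\in D_1$
satisfies
\begin{equation}\label{eq:expand}
\delta=\sum_a\delta(a)''\,\partial_a\,\delta(a)'.
\end{equation}
In particular
\begin{equation}\label{eq:E}
E=\sum_a(\partial_aa-a\partial_a)=\sum_aF_a .
\end{equation}

Enlarge $\Qb$ by an arrow $\partial_a$ from $h(a)$ to $t(a)$ for each $a$,
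and let $\Dp$ be the resulting path algebra. We call the $a$ and
$\partial_a$ \emph{letters} and the paths \emph{words}. The \emph{length}
of a word $w$ counts all its letters, while its \emph{degree} $|w|$ counts
the letters $\partial_a$. By the above, $D$ is the localization of $\Dp$
at the elements $1+aa^*$. These are invertible in the completion
$\widehat D$ of $\Dp$ with respect to length, so the inclusion of $\Dp$ in
$\widehat D$ factors as
\[
\Dp\longrightarrow D\longrightarrow\widehat D .
\]
Thus $\Dp$ is a subalgebra of $D$. Its elements will be called
\emph{polynomial}; examples are $E$ and \eqref{eq:P}. The symbol $\equiv$
means equality modulo $[\Dp,\Dp]$.

\subsection{Cyclic derivatives}\label{ss:cyclic}
A closed word $uv$ is congruent to its \emph{signed rotation}
$(-1)^{|u||v|}vu$. A word which is not closed is congruent to zero. For a
word $w$ and a letter $x$ put
\[
w_x=\sum_{w=uxv}(-1)^{|ux||v|}\,vu ,
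\]
and extend this linearly to $\Dp$. So for each occurrence of $x$ we rotate
it to the right end and delete it. The result is zero if $w$ is not
closed, and it is unchanged by signed rotation of $w$.

\begin{lemmas}
Let $W\in\Dp$ have degree $m$, and let $d$ be a $B$-derivation of $\Dp$ of
degree one. Then, with $x$ running over all letters,
\begin{align}
\sum_aW_{\partial_a}\partial_a&\equiv mW,\label{eq:euler}\\
\sum_x[W_x,x]&=0,\label{eq:rot}\\
\sum_x(-1)^{m-|x|}\,W_x\,dx&\equiv dW.\label{eq:chain}
\end{align}
\end{lemmas}
\begin{proof}
We may take $W$ to be a closed word. The left side of \eqref{eq:euler} is
a sum of $m$ signed rotations of $W$. Both $\sum_xW_xx$ and
$\sum_x(-1)^{|x||W_x|}xW_x$ are the sum of all signed rotations of $W$,
which gives \eqref{eq:rot}. For \eqref{eq:chain}, write
$dW=\sum_{W=uxv}(-1)^{|u|}u(dx)v$ and rotate $v$ to the front.
\end{proof}

\subsection{The Schouten bracket}\label{ss:schouten}
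For polynomial $W$ of degree $m$, the operator $\{W,-\}$ is the
$B$-derivation of $D$ of degree $m-1$ given by
\begin{equation}\label{eq:schouten}
\{W,a\}=W_{\partial_a},\qquad\{W,\partial_a\}=-W_a .
\end{equation}
The reader may take this as the definition.

To compare with \cite{VdB}, recall that there
$\{y,z\}=\ldb y,z\rdb'\ldb y,z\rdb''$. The double Schouten bracket
$\ldb y,z\rdb$ is a derivation in $z$ of degree $|y|-1$, and it equals
$-(-1)^{(|y|-1)(|z|-1)}$ times the graded flip of $\ldb z,y\rdb$. On
letters its only non-zero values are
$\ldb\partial_a,a\rdb=e_{t(a)}\otimes e_{h(a)}$ and
$\ldb a,\partial_a\rdb=-e_{h(a)}\otimes e_{t(a)}$. Hence for a word $w$
\[
\ldb a,w\rdb=-\sum_{w=u\partial_av}(-1)^{|u|}u\otimes v,\qquad
\ldb\partial_a,w\rdb=\sum_{w=uav}u\otimes v .
\]
Flipping and multiplying yields \eqref{eq:schouten}.

\begin{lemmas}\label{lem:d}
Let $P$ be any polynomial element of $D_2$ and put $d=\{P,-\}$. Then
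\[
dE=0\qquad\text{and}\qquad
\{P,P\}\equiv\frac23\sum_a(d^2a)\,\partial_a .
\]
\end{lemmas}
\begin{proof}
By \eqref{eq:E}, \eqref{eq:schouten} and \eqref{eq:rot},
\[
dE=\sum_a\bigl([d\partial_a,a]-[da,\partial_a]\bigr)=-\sum_x[P_x,x]=0 .
\]
Since $d\partial_a$ is even, \eqref{eq:chain} and \eqref{eq:schouten} give
\begin{equation}\label{eq:dP}
dP\equiv\sum_a\bigl(P_a\,da-P_{\partial_a}\,d\partial_a\bigr)
\equiv-2\sum_a(da)(d\partial_a).
\end{equation}
Euler's formula \eqref{eq:euler} reads $2P\equiv\sum_a(da)\partial_a$.
We apply $d$, which preserves $[\Dp,\Dp]$, and get
\[
2\,dP\equiv\sum_a(d^2a)\partial_a-\sum_a(da)(d\partial_a)
\equiv\sum_a(d^2a)\partial_a+\tfrac12\,dP .
\]
This is the second assertion, as $dP=\{P,P\}$.
\end{proof}

\section{The quasi-Hamiltonian structure}\label{sec:proof}
\subsection{The moment map}
\begin{propositions}\label{prop:moment}
The element $P$ of \eqref{eq:P} satisfies \eqref{eq:moment}.
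\end{propositions}
\begin{proof}
Put $d=\{P,-\}$, $g_a=1+aa^*$ and $S_a=\sum_{b<a}F_b-\sum_{b>a}F_b$. We
first read off $da=P_{\partial_a}$. In the first sum of \eqref{eq:P} the
letter $\partial_a$ occurs in
\[
\epsilon(a)\bigl(g_{a^*}\partial_a\partial_{a^*}
-g_a\partial_{a^*}\partial_a\bigr).
\]
In the second sum it occurs through the term $-a\partial_a$ of $F_a$ and
the term $\partial_aa$ of $F_{a^*}$. If we rotate a given factor $F_c$ to
the right end of each product containing it, these products add up to
$S_cF_c$. Hence
\[
2\,da=-\epsilon(a)\bigl(\partial_{a^*}g_{a^*}+g_a\partial_{a^*}\bigr)
+S_aa-aS_{a^*}.
\]
Using $g_{a^*}a^*=a^*g_a$ and $ag_{a^*}=g_aa$ we obtain
\begin{align*}
2(da)a^*&=-\epsilon(a)\bigl(\partial_{a^*}a^*g_a
+g_a\partial_{a^*}a^*\bigr)+S_aaa^*-aS_{a^*}a^*,\\
2a(da^*)&=\epsilon(a)\bigl(a\partial_ag_a+g_aa\partial_a\bigr)
+aS_{a^*}a^*-aa^*S_a .
\end{align*}
The sum of these two lines is
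\[
2\,dg_a=-\epsilon(a)(F_ag_a+g_aF_a)+S_ag_a-g_aS_a .
\]
Let $\varphi_a=g_a^{\epsilon(a)}$. Since $d(g^{-1})=-g^{-1}(dg)g^{-1}$, we
find for either sign of $\epsilon(a)$ that
\[
2\,d\varphi_a=(S_a-F_a)\,\varphi_a-\varphi_a\,(S_a+F_a).
\]
If $b$ is the successor of $a$, then $S_a+F_a=S_b-F_b$. By \eqref{eq:E},
$S_a-F_a=-E$ for the first arrow and $S_a+F_a=E$ for the last one. So the
Leibniz expansion of $2\,d\Phi=2\,d\bigl(\prod_a\varphi_a\bigr)$
telescopes to $-E\Phi-\Phi E$.
\end{proof}

\subsection{Derivations vanishing on the moment map}
\begin{lemmas}\label{lem:rigid}
Let $m\ge1$ and let $\theta:A\to D_m$ be a $B$-derivation which takes
polynomial values on the arrows. If $\theta(\Phi)=0$, then $\theta=0$.
\end{lemmas}
\begin{proof}
Suppose $\theta\ne0$. Let $r$ be the least length of a word occurring in
any $\theta(a)$, and let $u_a\in e_{t(a)}\Dp e_{h(a)}$ be the part of
$\theta(a)$ of length $r$. By the Leibniz rule
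\[
\theta(\Phi)=\sum_a\epsilon(a)\,y_a
\bigl(\theta(a)a^*+a\,\theta(a^*)\bigr)z_a ,
\]
where $y_a$ and $z_a$ are products of elements $(1+bb^*)^{\pm1}$. In
$\widehat D$ such products have constant term $1$. So the part of length
$r+1$ of the equation $\theta(\Phi)=0$ is
\begin{equation}\label{eq:lead}
\sum_a\epsilon(a)\bigl(u_aa^*+a\,u_{a^*}\bigr)=0 .
\end{equation}

Define the \emph{depth} of a word of positive degree as the number of
letters before its first letter of degree one. Among the words occurring
in the various $u_a$ choose one, $w$, of maximal depth. Say it occurs in
$u_{b^*}$. Then $w$ starts at $h(b)$, so $bw$ is a word occurring in
$b\,u_{b^*}$. It does not occur in $a\,u_{a^*}$ for $a\neq b$, because its
first letter is $b$. It does not occur in any $u_aa^*$, because its depth
is too large. This contradicts \eqref{eq:lead}.
\end{proof}

\subsection{The quasi-Poisson identity}
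\begin{propositions}\label{prop:auto}
Let $\Phi$ be as in \eqref{eq:Phi}. Every polynomial $P\in D_2$ which
satisfies \eqref{eq:moment} also satisfies $\{P,P\}\equiv\frac16E^3$.
\end{propositions}
\begin{proof}
Apply $d=\{P,-\}$ to \eqref{eq:moment}. Since $E$ is odd and $dE=0$ by
Lemma \ref{lem:d},
\[
d^2\Phi=\tfrac12\bigl(E\,d\Phi-(d\Phi)E\bigr)
=\tfrac14\bigl(\Phi E^2-E^2\Phi\bigr).
\]
The square of an odd derivation is a derivation, and $E$ commutes with
$B$. So $\theta(x)=d^2x-\frac14[x,E^2]$ defines a $B$-derivation
$A\to D_2$. It is polynomial on the arrows and vanishes on $\Phi$. By
Lemma \ref{lem:rigid} it is zero. Now Lemma \ref{lem:d} and \eqref{eq:E}
give
\[
\{P,P\}\equiv\frac16\sum_a(aE^2-E^2a)\,\partial_a
\equiv\frac16E^2\sum_a(\partial_aa-a\partial_a)=\frac16E^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:moment} and \ref{prop:auto}.
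\end{proof}

\begin{remarks}
Up to commutators, \eqref{eq:P} is the only polynomial solution of
\eqref{eq:moment}. Indeed, if $W$ is the difference of two solutions, then
$W_{\partial_a}=\{W,a\}=0$ by Lemma \ref{lem:rigid}, and so $W\equiv0$ by
\eqref{eq:euler}. On a representation space this uniqueness fails in
general: Fairon \cite{F2} constructs pencils of quasi-Poisson bivectors
with moment map $\Phi$. This is why the argument is carried out in the
path algebra.
\end{remarks}

\section{Representation spaces}\label{sec:rep}
Here $P$ is given by \eqref{eq:P} and $d=\{P,-\}$. As in \cite[\S7]{VdB}
we take traces and then perform the reduction of \cite{AKM}. Both steps
are short in coordinates.

\subsection{Poly-vector fields}
Put $N=\sum_i\alpha_i$ and divide $N\times N$ matrices into blocks
according to $\alpha$. Let $(a_{rs})$ be the generic matrix supported in
the block $(t(a),h(a))$. Its entries in this block, for all $a$, are
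coordinates on an affine space. The scheme $\Rep(A,\alpha)$ is the open
subset where the matrices of all $1+aa^*$ are invertible. Let $\Oscr$ be
its coordinate ring and $V=\bigwedge_{\Oscr}\Der(\Oscr)$. There is a
homomorphism of graded algebras
\[
D\to M_N(V),\qquad x\mapsto(x_{rs}),
\]
which sends $e_i$ to the $i$th block projection and $a$ to $(a_{rs})$, and
for which $(\partial_a)_{rs}=\partial/\partial a_{sr}$ in the block
$(h(a),t(a))$. The map $\tr x=\sum_rx_{rr}$ kills graded commutators.

\begin{lemmas}\label{lem:rep}
Let $\pi=\tr P$ and let $[-,-]_S$ be the classical Schouten bracket on
$V$. Then $[\pi,x_{rs}]_S=(dx)_{rs}$ for all $x\in D$.
\end{lemmas}
\begin{proof}
Since $[\pi,-]_S$ and $d$ are odd derivations, it is enough to treat
letters $x$. For a coordinate $y$, the bracket $[\pi,y]_S$ is the right
derivative of $\pi$ with respect to the odd variable
$\partial/\partial y$, and
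$[\pi,\partial/\partial y]_S=-\partial\pi/\partial y$. By cyclicity of the
trace, the right derivative of $\tr P$ with respect to $x_{sr}$ is
$(P_x)_{rs}$. The claim is therefore \eqref{eq:schouten}.
\end{proof}

\subsection{Reduction}
\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Theorem \ref{thm:main} and Lemma \ref{lem:rep} give
\begin{equation}\label{eq:classical}
[\pi,\pi]_S=\tfrac16\tr E^3,\qquad
[\pi,\Phi_{rs}]_S=-\tfrac12(E\Phi+\Phi E)_{rs}.
\end{equation}
By \eqref{eq:E}, the vector field $E_{rs}$ is zero unless $r$ and $s$
belong to the same block, and in that case
$E_{rs}(a_{uv})=a_{us}\delta_{rv}-\delta_{us}a_{rv}$. These are the vector
fields of the conjugation action of $G=\Gl_\alpha$, so they annihilate
$\Oscr^G$.

The matrices of all letters transform by conjugation, so $\pi$ is
$G$-invariant. Hence the biderivation $\{f,g\}_\pi$ of $\Oscr$ defined by
$\pi$ preserves $\Oscr^G$. Its Jacobiator is a constant multiple of
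$[\pi,\pi]_S$, which vanishes on invariants by \eqref{eq:classical}. Thus
$\Oscr^G$ is a Poisson algebra.

For $f\in\Oscr^G$ the second identity in \eqref{eq:classical} gives
$\{f,\Phi_{rs}\}_\pi=0$. So $\{f,-\}_\pi$ preserves the ideal $J$
generated by the entries of $\Phi-q$, and $J^G$ is a Poisson ideal of
$\Oscr^G$. Since $G$ is reductive, $\Oscr^G/J^G=(\Oscr/J)^G$. This is the
coordinate ring of $\Sscr_{\alpha,q}\quot\Gl_\alpha$. The bracket also
descends to the reduced scheme, because derivations preserve the
nilradical in characteristic zero.
\end{proof}

\appendix
\section{Relation to double brackets}
In \cite[\S5.1]{VdB} quasi-Hamiltonian algebras are also defined by means
of double brackets. We check that Theorem \ref{thm:main} gives this form
of the result. The argument is the quiver case of the dictionary in
\cite[\S4.2]{VdB}.

An element $W\in D_n$ defines a map
$\ldb-,\dots,-\rdb_W:A^{\otimes n}\to A^{\otimes n}$ which is cyclically
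antisymmetric and is a $B$-derivation in its last argument. For
$W=\delta_1\cdots\delta_n$ it is the signed cyclic symmetrization of
\[
x_1\otimes\cdots\otimes x_n\mapsto
\delta_n(x_n)'\delta_1(x_1)''\otimes\delta_1(x_1)'\delta_2(x_2)''
\otimes\cdots\otimes\delta_{n-1}(x_{n-1})'\delta_n(x_n)''.
\]
For a closed word $w$ and arrows $a_1,\dots,a_n$ this says that
\begin{equation}\label{eq:rule}
\ldb a_1,\dots,a_n\rdb_w=\sum\pm\,p_1\otimes\cdots\otimes p_n ,
\end{equation}
where the sum runs over the signed rotations of $w$ of the form
$\pm\,p_1\partial_{a_1}\cdots p_n\partial_{a_n}$.

Write $\ldb-,-\rdb=\ldb-,-\rdb_P$ for $P$ as in \eqref{eq:P}. Put
$L(x,y,z)=\ldb x,\ldb y,z\rdb'\rdb\otimes\ldb y,z\rdb''$ and
$\tau(u\otimes v\otimes w)=w\otimes u\otimes v$. The associated triple
bracket is
\[
\ldb x,y,z\rdb=L(x,y,z)+\tau L(y,z,x)+\tau^2L(z,x,y).
\]

\begin{proposition}
We have
\[
\ldb\Phi_i,-\rdb=\tfrac12(\Phi_iE_i+E_i\Phi_i),\qquad
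\ldb-,-,-\rdb=\tfrac1{12}\sum_i\ldb-,-,-\rdb_{E_i^3}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:schouten} and \eqref{eq:rule}, the formula
\begin{equation}\label{eq:dx}
dx=\sum_a\ldb a,x\rdb'\,\partial_a\,\ldb a,x\rdb''
\end{equation}
holds when $x$ is an arrow. Both sides are $B$-derivations, so it holds
for all $x\in A$. By \eqref{eq:expand} and antisymmetry it says that
$\ldb x,-\rdb=-dx$. The first identity now follows from \eqref{eq:moment}.

Let $d_0$ be the odd $B$-derivation with $d_0a=da$ and $d_0\partial_a=0$.
By \eqref{eq:dP} and \eqref{eq:chain},
$\{P,P\}\equiv2\sum_aP_a\,da\equiv d_0(2P)$. By \eqref{eq:euler} and
\eqref{eq:dx},
\[
2P\equiv\sum_{b,c}\ldb b,c\rdb'\,\partial_b\,\ldb b,c\rdb''\,\partial_c .
\]
Applying $d_0$ produces two sums, which are congruent by antisymmetry.
With \eqref{eq:dx} we get
\[
\{P,P\}\equiv2\sum_{b,c}d\bigl(\ldb b,c\rdb'\bigr)\partial_b\,
\ldb b,c\rdb''\partial_c
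=2\sum_{a,b,c}L'\,\partial_a\,L''\,\partial_b\,L'''\,\partial_c ,
\]
where $L=L(a,b,c)$. By \eqref{eq:rule} and Proposition \ref{prop:auto},
\[
\ldb a,b,c\rdb=\tfrac12\ldb a,b,c\rdb_{\{P,P\}}
=\tfrac1{12}\ldb a,b,c\rdb_{E^3}.
\]

This proves the second identity on arrows. It extends to $A$ because both
sides are cyclically invariant and are $B$-derivations in the last
argument. To see the derivation property on the left, expand
$\ldb x,y,zw\rdb$. Apart from $z\ldb x,y,w\rdb+\ldb x,y,z\rdb w$, the
first summand contributes
$\ldb x,z\rdb'\otimes\ldb x,z\rdb''\ldb y,w\rdb'\otimes\ldb y,w\rdb''$,
the second contributes the negative of this, and the third contributes
nothing.
\end{proof}

\end{document}
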